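\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qed}{\hfill$\square$}

\title{The prefactor in the Boltzmann--Einstein formula out of equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The macroscopic fluctuation theory describes joint fluctuations of density and current in a stationary state of $N^d$ sites, up to an unknown factor $e^{o(N^d)}$. We determine this factor for the symmetric exclusion process with reservoirs in dimensions one and two. For all smooth test functions, however large, we obtain the space--time generating functional of density and current with relative error tending to zero. In one dimension the prefactor is a Fredholm determinant built from the optimal trajectory. In two dimensions it also contains a power $N^\gamma$, where $2\pi\gamma$ is the integral of the product of the Lagrangians of the optimal trajectory and of its time reversal. As a consequence, Einstein's fluctuation formula becomes an asymptotic equality in the non--equilibrium stationary state.
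\end{abstract}

\section{The factor in front of the exponential, from Einstein to the present}

A law of statistical physics is often known first through its exponent, and the factor in front is found much later. The Arrhenius law had to wait for Eyring and Kramers. For the relation between entropy and probability out of equilibrium this second step is still largely missing. We begin with what is known.

\medskip

{\sl Einstein}. In 1910 Einstein \cite{ei} read Boltzmann's relation as a formula for the probability of macroscopic variables $\lambda_1,\dots,\lambda_n$ in equilibrium,
\begin{equation}\label{ein}
dW=e^{(S-S_0)/k}\,d\lambda_1\cdots d\lambda_n ,
\end{equation}
and he claimed it only in order of magnitude.

\medskip

{\sl The macroscopic fluctuation theory}. Jona-Lasinio \cite{jl} presents as the descendant of \eqref{ein} the formula of \cite{letcurr,mft} for the density and current of a diffusive system with lattice spacing $1/N$,
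\begin{equation}\label{fund}
\mb P\big((\rho_N,j_N)\approx(\rho,j)\text{ on }[T_0,T_1]\big)
\asymp e^{-N^d\left[V(\rho(T_0))+\mc I_{[T_0,T_1]}(\rho,j)\right]} .
\end{equation}
Here $\mc I$ is the space--time integral of a Lagrangian $L(\rho,j)$, and $V(\rho)$ is the least action needed to reach $\rho$ from the stationary profile. For the symmetric exclusion process
\[
L(\rho,j)=\frac{|j+\nabla\rho|^2}{4\chi},\qquad \chi=\rho(1-\rho),
\]
and the large deviation theory is well established \cite{kov,dls,bg,bl}. These results determine the logarithm of a probability up to $o(N^d)$.

\medskip

{\sl Finite size corrections}. The closest earlier work is that of Derrida and Retaux \cite{dr}. From the exact solution of the one--dimensional exclusion process they obtained the leading correction for the density at a single time. For the current averaged over an infinite time in one dimension, corrections were computed in \cite{adlw,ilw} by the Bethe ansatz and by expanding a path integral. Exact formulas also exist for particular observables on the infinite line \cite{dg,bgr}. For independent variables and for diffusions with small noise, prefactors are classically given by determinants \cite{bo,ba}, which can be computed from Riccati equations \cite{gsv,br}. We know of no corresponding theorem for general space--time fluctuations of an interacting lattice gas, nor for its non--equilibrium stationary state in two dimensions.

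\medskip

{\sl The present paper}. For the symmetric exclusion process in $d=1,2$ we reduce the error in the logarithm from $o(N^d)$ to $o(1)$. We do so for the generating functional dual to \eqref{fund}, and for the probabilities in \eqref{ein}. Neither the fluctuation nor the difference between the reservoirs has to be small. Other models, external fields and $d\ge3$ are not covered.

The proof starts from the exponential tilt of \cite{kov} and from the theory of stable polynomials of Borcea, Br\"and\'en and Liggett \cite{bbl}. Bounding cumulants through the absence of zeros is an old idea of Lee--Yang type, see \cite{lprs,ms}. Hierarchies of correlations for the exclusion process go back to \cite{fpsv}, and square summable estimates on cumulant hierarchies are used for mean field diffusions in \cite{hr}. The new step is to close the hierarchy at an arbitrary tilt. The absence of zeros controls the long wavelengths, and diffusion controls the short ones.

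\section{Exact asymptotics for a system in contact with reservoirs}

Let $d\in\{1,2\}$, $\Lambda=(0,1)\times\mathbb T^{d-1}$ and $\Lambda_N=\Lambda\cap N^{-1}\mathbb Z^d$. Fix a smooth harmonic function $\bar\rho:\overline\Lambda\to(0,1)$. Each $x\in\Lambda_N$ carries $\eta_x\in\{0,1\}$ particles. The lattice points of $\partial\Lambda$ are reservoirs, where we set $\eta_x=\bar\rho(x)$ at all times.

A bond is a pair $b=(x,y)$, $y=x+e_i/N$, with at least one end in $\Lambda_N$. In sums over $b$ the letters $x,y$ denote its ends. A particle jumps from $x$ to $y$ at rate $N^2\eta_x(1-\eta_y)$, and back at rate $N^2\eta_y(1-\eta_x)$. We write $dQ_b$ for the signed count of these jumps and $\nabla_bf=N(f(y)-f(x))$. For a vector field $F$, $F_b$ is the component $F_i$ at the midpoint of $b$. The symbols $\mb P,\mb E$ refer to the stationary process.

Take $g\in C_c^\infty(\Lambda)$, and a function $h$ and a vector field $F$ in $C_c^\infty((-\infty,0)\times\Lambda)$. Our observable is
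\[
X_N=\sum_xg(x)\eta_x(0)+\int_{-\infty}^0\sum_xh(t,x)\eta_x(t)\,dt+\frac1N\sum_b\int_{-\infty}^0F_b(t)\,dQ_b(t).
\]
Formula \eqref{fund} gives $\log\mb E\,e^{X_N}=N^d\Psi+o(N^d)$, with
\begin{equation}\label{Psi}
\Psi=\sup_{\rho,j}\Big\{\int g\rho(0)+\iint\big[h\rho+F\cdot j-L(\rho,j)\big]\Big\}.
\end{equation}
Double integrals are over $(-\infty,0)\times\Lambda$. The trajectories obey $\partial_t\rho+\nabla\cdot j=0$, with $\rho=\bar\rho$ on $\partial\Lambda$ and at $t=-\infty$. Writing $E=F+\nabla\beta$ and $\sigma=1-2\rho$, the Euler--Lagrange equations are
\begin{equation}\label{EL}
\begin{cases}
\partial_t\rho+\nabla\cdot j=0,\qquad j=-\nabla\rho+2\chi E,\\
-\partial_t\beta=\nabla\cdot E+\sigma|E|^2+h,\qquad \beta(0)=g,\quad\beta|_{\partial\Lambda}=0 .
\end{cases}
\end{equation}
Throughout, $c$ and $C$ are positive constants independent of $N$ and of time.

\medskip

{\sl Lemma 1. The system \eqref{EL} has a smooth solution with $0<\rho<1$ such that $\beta$, $\rho-\bar\rho$ and each of their derivatives are $O(e^{ct})$. It gives the unique maximizer of \eqref{Psi}. The bounds are locally uniform when $(g,h,F)$ varies in a finite dimensional space.}

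\medskip

{\sl Proof}. Work first on $[-T,0]$ with $\rho(-T)=\bar\rho$. For any given $\rho$ with values in $[0,1]$, the functions $\psi=e^{\pm2\beta}$ satisfy $-\partial_t\psi\le\Delta\psi+C\psi$, and the last term is absent at times before the supports of $h$ and $F$. Hence $|\beta|\le Ce^{ct}$. The estimates for scalar equations with quadratic growth in the gradient \cite{lsu} then bound a H\"older norm of $\nabla\beta$, independently of $\rho$ and $T$. Given $\beta$, the first equation has a solution in $[0,1]$ with a bounded H\"older norm. Schauder's theorem provides a fixed point.

Applying parabolic regularity to the two equations in turn bounds all derivatives for $t\ge-T+1$. The compatibility conditions at $t=0$ hold because $g$ vanishes near $\partial\Lambda$. Let $T\to\infty$ along a subsequence. The derivatives of $\beta$ decay by interpolation, and $\rho-\bar\rho$ solves a heat equation with a decaying source. The strong maximum principle gives $0<\rho<1$.

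For any other trajectory $(\rho',j')$, integration by parts shows that the expression in braces in \eqref{Psi} equals
\[
\iint\big[(h+\partial_t\beta)\rho-E\cdot\nabla\rho+\chi|E|^2\big]
-\iint\Big[|E|^2(\rho'-\rho)^2+\frac{|j'+\nabla\rho'-2\chi(\rho')E|^2}{4\chi(\rho')}\Big].
\]
So $\Psi$ is the first integral. If the second one vanishes, $\rho'-\rho$ is a bounded solution of the heat equation on $(-\infty,0]$ with zero boundary values, hence zero.\qed

\medskip

From now on $(\rho,j,\beta)$ is this solution. Put
\[
w_i=E_i^2,\qquad a_i=(\partial_i\rho-\chi E_i)^2,\qquad w=\sum_iw_i,\qquad a=\sum_ia_i .
\]
Then $w=L(\rho,j)/\chi$ and $a=\chi L(\rho,-j)$. Let $U(t,s)$ be the propagator, with zero boundary values, of
\[
\mc A_tf=\Delta f-2\nabla\cdot(\sigma Ef)-2\chi wf ,
\]
and define on $L^2((-\infty,0)\times\Lambda)$ the operator
\[
(\mc Kf)(t)=2\sqrt{w_t}\int_{-\infty}^tU(t,s)\sqrt{a_s}\,f(s)\,ds .
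\]
We write $\det_2(1-A)=\det\big((1-A)e^A\big)$ for the regularized determinant.

\medskip

{\sl Theorem 1. For all $g,h,F$ as above, $\|\mc K\|<1$. If $d=1$, then $\mc K\mc K^*$ is trace class and
\begin{equation}\label{main1}
\mb E\,e^{X_N}=(1+o(1))\,\det(1-\mc K\mc K^*)^{-1/2}\,e^{N\Psi}.
\end{equation}
If $d=2$, then $\mc K\mc K^*$ is Hilbert--Schmidt and
\begin{equation}\label{main2}
\mb E\,e^{X_N}=(1+o(1))\,e^{\kappa}\,{\det}_2(1-\mc K\mc K^*)^{-1/2}\,N^{\gamma}\,e^{N^2\Psi},
\end{equation}
where $\kappa$ is the constant \eqref{kappa} and}
\begin{equation}\label{gamma}
\gamma=\frac1{2\pi}\iint L(\rho,j)\,L(\rho,-j).
\end{equation}

\medskip

The determinants and the exponent $\gamma$ are expressed through macroscopic quantities alone. The lattice appears only in $\kappa$.

Now let $g=(g_1,\dots,g_n)$ be linearly independent functions in $C_c^\infty(\Lambda)$, and let $M_N=\sum_xg(x)\eta_x$. For $z\in\mathbb R^n$ apply Theorem 1 to $(z\cdot g,0,0)$. Write the result as $\mc C(z)N^{\gamma(z)}e^{N^d\Psi(z)}$, with $\gamma=0$ if $d=1$.

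\medskip

{\sl Theorem 2. The function $\Psi(z)$ is analytic and its Hessian $\Psi''$ is positive definite. Let $m=\nabla\Psi(z)$ and $V_g(m)=\inf\{V(\rho):\int g\rho=m\}$. For every bounded open box $B\subset\mathbb R^n$,}
\begin{equation}\label{main3}
\mb P\big(M_N\in N^dm+B\big)=(1+o(1))\,
\frac{\mc C(z)\,N^{\gamma(z)}\,e^{-N^dV_g(m)}}{\sqrt{\det\big(2\pi N^d\Psi''(z)\big)}}\int_Be^{-z\cdot y}\,dy .
\end{equation}

\medskip

This is \eqref{ein} out of equilibrium, with its constant, at the resolution of a single particle. In equilibrium the optimal trajectory is a reversed relaxation, $j=\nabla\rho$, so that $a=0$ and $\gamma=0$.

Suppose instead that $\nabla\bar\rho$ vanishes nowhere and $z\ne0$. Then $a>0$ in the remote past. Also $\beta(t)\not\equiv0$ for all $t$, by backward uniqueness for parabolic equations. Hence $\gamma>0$ in $d=2$, and the non--equilibrium entropy has a logarithmic correction whose coefficient depends on the fluctuation.

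\medskip

{\sl A check}. Let $d=1$, $h=F=0$, and let $G(x,y)=x(1-y)$ for $x\le y$ be the Green function of $-\Delta$. The exact stationary covariance of two distinct sites is $-(\bar\rho')^2G(x,y)/(N-1)$. The term of order one in $\frac12{\rm Var}\,X_N$ is therefore
\[
\tfrac12(\bar\rho')^2\Big[\int g^2G(x,x)\,dx-\langle g,Gg\rangle\Big].
\]
To second order in $g$, formula \eqref{main1} gives $(\bar\rho')^2\int_0^\infty\!\int|\nabla e^{s\Delta}g|^2G(x,x)\,dx\,ds$. The two expressions agree after an integration by parts.

\section{The tilted state and the zeros of its generating polynomial}

{\sl The tilt}. Let $Y_t$ be the sum of $\sum_x\beta(t,x)\eta_x(t)$ and of the two time integrals in $X_N$ stopped at $t$. Thus $Y_0=X_N$ and $Y_{-\infty}=0$. Define
\[
\mu_t(f)=\mb E\big[e^{Y_t}f(\eta(t))\big]\big/\mb E\,e^{Y_t}.
\]
A jump across $b$ changes $Y$ by $\pm\theta_b$, where $\theta_b=(F_b+\nabla_b\beta)/N$. Let $\mc G_t$ be the generator with the jump rates multiplied by $e^{\pm\theta_b}$. Then
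\begin{equation}\label{FK}
\frac d{dt}\mu_t(f)=\mu_t(\mc G_tf+W_tf)-\mu_t(W_t)\mu_t(f),\qquad
\log\mb E\,e^{X_N}=\int_{-\infty}^0\mu_t(W_t)\,dt,
\end{equation}
with
\[
W_t(\eta)=\sum_x(h+\partial_t\beta)\eta_x+N^2\sum_b\big[(e^{\theta_b}-1)\eta_x(1-\eta_y)+(e^{-\theta_b}-1)\eta_y(1-\eta_x)\big].
\]
Expand this polynomial in $\bar\eta_x=\eta_x-\rho(t,x)$, which vanishes on the reservoirs:
\begin{equation}\label{W}
W_t(\eta)=W_t(\rho)+\sum_x\delta_x\bar\eta_x-\sum_bw_b\bar\eta_x\bar\eta_y,\qquad w_b=2N^2(\cosh\theta_b-1).
\end{equation}
The coefficient $\delta_x$ is the error of a centred difference scheme for the second equation in \eqref{EL}. Hence $\delta_x$ and $w_b-E_b^2$ are $O(N^{-2}e^{ct})$.

In $W_t(\rho)$ the sum over the bonds parallel to $e_1$ is a midpoint rule. The other sums are trapezoidal rules, since their summands vanish on $\partial\Lambda$. By the Taylor and Euler--Maclaurin formulas,
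\begin{equation}\label{SN}
S_N:=\int_{-\infty}^0W_t(\rho)\,dt=N^d\Psi+N^{d-2}(\kappa_0+o(1)),
\end{equation}
where $\kappa_0$ is a sum of bulk and boundary integrals of local expressions in $\rho,\beta,F$.

We shall also use the process started at a remote time $-T$, with the initial law for which $\mu_{-T}$ is the product measure of density $\rho(-T)$. For fixed $N$ the resulting $\mu_t$ converges to the stationary one as $T\to\infty$, by ergodicity. It is therefore enough to prove Lemmas 2, 3 and 5 for this process, uniformly in $T$.

\medskip

{\sl The zeros}. A probability $\mu$ on $\{0,1\}^n$ is called strongly Rayleigh if $R(\zeta)=\mu(\prod\zeta_x^{\eta_x})$ has no zero with all ${\rm Im}\,\zeta_x>0$. We use the following results of \cite{bbl}.

(i) The class contains the Bernoulli measures. It is closed under products, marginals, limits, and reweighting by $\prod c_x^{\eta_x}$ with $c_x>0$.

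(ii) It is closed under exchanging two given coordinates with a given probability.

(iii) In this class distinct coordinates have nonpositive covariance.

(iv) The homogenized polynomial $\zeta_0^{\deg R}R(\zeta/\zeta_0)$ has no zero with all its variables in the upper half plane.

\medskip

{\sl Lemma 2. The measure $\mu_t$ is strongly Rayleigh, and its polynomial $R$ has no zero with all ${\rm Re}\,\zeta_y>0$. In this region, $|\partial_x\log R|\le1$ whenever $\zeta_x=1$.}

\medskip

{\sl Proof}. The evolution under a single untilted bond is of type (ii). For a boundary bond one first adds an independent Bernoulli site and afterwards removes it. The contribution of a bond to $\mc G_t+W_t$ is conjugate to the untilted one by a reweighting of one end, and the site terms generate reweightings. Trotter's formula gives the first claim. Evaluating the homogenized polynomial at $(i\zeta,i)$ gives the second.

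Finally write $R=R_0+\zeta_xR_1$. If $R_1\ne0$, the absence of zeros forces ${\rm Re}(R_0/R_1)\ge0$, so $|R_1/(R_0+R_1)|\le1$.\qed

\medskip

{\sl Cumulants}. Introduce commuting symbols $\xi_x$ with $\xi_x^2=0$, and $\xi_x=0$ on the reservoirs. An element $v=\sum_Av(A)\prod_{x\in A}\xi_x$ of this algebra is a function on the subsets of $\Lambda_N$. We denote by $v^{(k)}$ its part of degree $k$ and by $\|v\|$ its $\ell^2$ norm. Constants may depend on the degrees, which will stay bounded. In particular $\|vv'\|\le C\|v\|\|v'\|$.

Given a bond $b=(x,y)$, write
\[
v=v_0+\xi_xv_x+\xi_yv_y+\xi_x\xi_yv_{xy},\qquad\nabla_bv=N(v_y-v_x),\qquad\nabla_b\xi=N(\xi_y-\xi_x),
\]
where the four coefficients contain neither $\xi_x$ nor $\xi_y$. The operator
\[
\mc Lv=-\sum_b\nabla_bv\,\nabla_b\xi
\]
is, in degree $k$, the generator of $k$ exclusion particles killed when one of them reaches a reservoir. Put $\|v\|_s=\|(-\mc L)^{s/2}v\|$, so that $\|v\|_1^2=\sum_b\|\nabla_bv\|^2$.

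Our main object is
\[
u_t=\log\mu_t\Big(\prod_x(1+\xi_x\bar\eta_x)\Big).
\]
Thus $u(A)$ is the joint cumulant of the variables $\bar\eta_x$, $x\in A$.

\medskip

{\sl Lemma 3. We have $u^{(2)}\le0$ and $\sum_y|u(\{x,y\})|\le1$. For $k\ge2$ and $N^{-1/2}\le\ell\le1/2$,}
\begin{equation}\label{low}
\|u^{(k)}\|\le N^{d/2},\qquad
\|u^{(k)}\|\le C\ell\,\|u^{(k)}\|_1+CN^{d/2}(N\ell)^{-d(k-1)/2}.
\end{equation}

\medskip

{\sl Proof}. Fix $x$ and regard $\varphi=\partial_x\log R|_{\zeta_x=1}$ as a function of the variables $z_y=\zeta_y-1$, $y\neq x$. It is bounded by one in the unit polydisc, and its coefficient of $\prod_{y\in A}z_y$ is $u(A\cup\{x\})$ for $A\ne\emptyset$. Property (iii) and Cauchy's estimate with all $z_y$ equal give the claims on $u^{(2)}$. Parseval's identity gives the first bound in \eqref{low}.

Divide $\Lambda_N$ into boxes with sides of order $\ell$. For boxes $B_2,\dots,B_k$, let $H_x(B_2,\dots,B_k)$ be the sum of $u(\{x,x_2,\dots,x_k\})$ over distinct points $x_i\in B_i\setminus\{x\}$. Colour the sites independently and uniformly with the colours $2,\dots,k$, and set $z_y=z_{B,i}$ if $y\in B$ has colour $i$. The coefficient of $\prod_iz_{B_i,i}$ in $\varphi$ has mean $(k-1)^{1-k}H_x(B_2,\dots,B_k)$. By Parseval and Jensen,
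\[
\sum_{B_2,\dots,B_k}H_x(B_2,\dots,B_k)^2\le C .
\]

Now group the $k$--sets into cells according to the number of points in each box. A cell $\mathfrak c$ has at least $c(N\ell)^{dk}$ elements. On it the exclusion dynamics inside the boxes has spectral gap at least $c\ell^{-2}$, because the gap of the exclusion process on a graph is that of one particle \cite{clr}. Therefore
\[
\|u^{(k)}\|^2\le C\ell^2\|u^{(k)}\|_1^2+C(N\ell)^{-dk}\sum_{\mathfrak c}\Big(\sum_{A\in\mathfrak c}u(A)\Big)^2 .
\]
Each inner sum is a bounded multiple of some $\sum_{x\in B_1}H_x(B_2,\dots,B_k)$. By Cauchy--Schwarz the sum over cells is at most $C(N\ell)^dN^d$.\qed

\medskip

The next lemma uses $d\le2$. Set $\varepsilon=(N^{-d}\log N)^{1/2}$.

\medskip

{\sl Lemma 4. For $v$ of degree $k\ge1$ we have $c\|v\|\le\|v\|_1\le CN\|v\|$ and}
\begin{equation}\label{trace}
\max_b\big(\|v_x\|^2+\|v_y\|^2\big)+\sum_b\|v_{xy}\|^2\le C\varepsilon^2\|v\|_1^2 .
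\end{equation}

\medskip

{\sl Proof}. The bound $\|v\|_1\le CN\|v\|$ is immediate. To each tuple in $\Lambda_N^k$ associate a $k$--set by moving each coordinate at most $k$ steps, with no move if the coordinates are distinct. Let $\hat v$ be the value of $v$ on this set, and let $\hat v=0$ if a coordinate is a reservoir.

The sets associated with neighbouring tuples are joined by a bounded number of moves of the killed exclusion process, and each move is used a bounded number of times. So the Dirichlet form of $\hat v$ for $k$ independent walks is at most $C\|v\|_1^2$. Poincar\'e's inequality gives $c\|v\|\le\|v\|_1$.

The Green function of one killed walk is at most $C\varepsilon^2$ on the diagonal. Hence $\max f^2\le C\varepsilon^2\sum_b(\nabla_bf)^2$ for $f$ vanishing on the reservoirs. Apply this to the first variable of $\hat v$ and sum over the others:
\[
\sum_{|A|=k-1}\ \max_{x\notin A}v(A\cup\{x\})^2\le C\varepsilon^2\|v\|_1^2 .
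\]
This implies \eqref{trace}.\qed

\section{Only the pair correlations survive}

{\sl The equation for the cumulants}. The instantaneous current of $\mc G_t$ across $b$ is
\begin{align*}
J_b&=N\big[e^{\theta_b}\eta_x(1-\eta_y)-e^{-\theta_b}\eta_y(1-\eta_x)\big]\\
&=\bar J_b-N(\bar\eta_y-\bar\eta_x)+p_b\bar\eta_x+p_b'\bar\eta_y+p_b''\bar\eta_x\bar\eta_y .
\end{align*}
Here $\bar J_b=j_b+O(N^{-2})$, the coefficient $p''_b$ is bounded, and both $p_b$ and $p'_b$ equal $(\sigma E)_b+O(e^{ct}/N)$.

Take $f=\prod_z(1+\xi_z\bar\eta_z)$. Since a jump across an interior bond preserves $\eta_x\eta_y$, the bond $b$ contributes to $\mc G_tf$ the term
\[
J_b\,(\nabla_b\xi+\xi_x\xi_y\nabla_b\rho)\prod_{z\ne x,y}(1+\xi_z\bar\eta_z).
\]
The means of the last product multiplied by $1,\bar\eta_x,\bar\eta_y,\bar\eta_x\bar\eta_y$ are $e^{u_0}$ times $1,u_x,u_y,\Pi_b$, where $\Pi_b=u_xu_y+u_{xy}$. After division by $\mu_t(f)=e^u$, the contribution to $\partial_tu$ is
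\[
\big(\bar J_b-\nabla_bu+p_bu_x+p_b'u_y+p_b''\Pi_b\big)\big(\nabla_b\xi+\xi_x\xi_y(\nabla_b\rho+\nabla_bu)\big).
\]
In the same way, using $\bar\eta_x^2=\chi_x+\sigma_x\bar\eta_x$,
\begin{align*}
e^{-u}\mu_t(\bar\eta_xf)={}&\partial_xu+\xi_x\big(\chi_x+\sigma_x\partial_xu-(\partial_xu)^2\big),\\
e^{-u}\mu_t(\bar\eta_x\bar\eta_yf)={}&u_{xy}+(u_x+\chi_x\xi_x)(u_y+\chi_y\xi_y)
+\Pi_b\big[\xi_x(\sigma_x-u_x)+\xi_y(\sigma_y-u_y)\big]\\
&+\xi_x\xi_y\big[\chi_xu_y(\sigma_y-u_y)+\chi_yu_x(\sigma_x-u_x)\big]\\
&+\xi_x\xi_y\Pi_b\big[(\sigma_x-u_x)(\sigma_y-u_y)-u_{xy}\big],
\end{align*}
where $\partial_xu$ is the full coefficient of $\xi_x$. The time dependence of $f$ adds $-\sum_x\xi_x\partial_t\rho$. By \eqref{EL}, this cancels $\sum_b\bar J_b\nabla_b\xi$ up to $\sum_x\delta'_x\xi_x$, with $\delta_x'=O(N^{-2})$.

Thus \eqref{FK} and \eqref{W} give, in positive degrees,
\begin{equation}\label{hier}
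\begin{split}
\partial_tu={}&\mc Lu+\mc Bu+\sum_b\bar J_b\nabla_b\rho\;\xi_x\xi_y-\sum_bw_b(u_x+\chi_x\xi_x)(u_y+\chi_y\xi_y)\\
&-\sum_bw_bu_{xy}+r,
\end{split}
\end{equation}
where $\mc Bv=\sum_b(p_bv_x+p_b'v_y)\nabla_b\xi$ and $r$ collects the remaining terms.

\medskip

{\sl Size of the terms}. Fix $t_*\in[-T,0]$. Let $\alpha_k$ and $\omega_k$ be the suprema of $\|u^{(k)}\|$ and $\|u^{(k)}\|_1$ over $[-T,t_*]$. In degree $k$ the following bounds hold.

\smallskip

(a) By Cauchy--Schwarz, $\|\mc Bv\|_{-1}\le Ce^{ct}\|v\|$.

\smallskip

(b) The displayed terms that do not contain $u$ have degree two. By \eqref{trace} their norm $\|\cdot\|_{-1}$ is at most $C\varepsilon N^{d/2}=C\sqrt{\log N}$.

\smallskip

(c) The sum $\sum_bw_bu_x^{(i)}u_y^{(l)}$, with $i+l=k+2$, has norm at most $C\alpha_i\alpha_l$. If $i=2$ or $l=2$, its norm is also at most $Ce^{ct}\|u^{(k)}\|$. Indeed the matrix $u^{(2)}$ has bounded absolute row and column sums, so it is a bounded operator on $\ell^2$, also after some entries are deleted. The same bound holds for the terms with $\chi_x\xi_xu_y$ and $\chi_y\xi_yu_x$.

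\smallskip

(d) By \eqref{trace}, $\|\sum_bw_bu^{(k+2)}_{xy}\|\le C\sqrt{\log N}\,\omega_{k+2}$.

\smallskip

(e) We have $\|r^{(k)}\|_{-1}\le C\varepsilon\max\prod_i\omega_{k_i}$. The maximum is over products of at most four factors with $\sum k_i\le k+2$, including the empty product.

\smallskip

To prove (e), pair $r$ with a test element $v$. There are three kinds of terms. The terms $T_b\nabla_b\xi$, $T_b\xi_x$ and $T_b\xi_y$ give at most $C\|v\|_1(\sum_b\|T_b\|^2)^{1/2}$. In each of them $T_b$ contains the factor $\Pi_b$, and \eqref{trace} applied to $u_x$ or $u_{xy}$ yields $\varepsilon$. In the terms $T_b\xi_x\xi_y$, the coefficient $T_b$ is a polynomial in $u_x,u_y,u_{xy},\nabla_bu$ with bounded coefficients and no constant term. For these, \eqref{trace} applied to $v_{xy}$ yields $\varepsilon$. The other terms contain $\delta$ or $\delta'$, whose $\ell^2$ norms are $O(N^{d/2-2})=O(\varepsilon)$. In all cases the sum over $b$ or $x$ of the squared norm of a factor coming from $u^{(i)}$ is at most $C\omega_i^2$. Counting degrees gives $\sum k_i\le k+2$.

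\medskip

The term (d) couples each degree to a higher one and has no small coefficient. Lemma 3 allows us to deal with it.

\medskip

{\sl Lemma 5. Let $\lambda=N^{1/100}$. For large $N$, uniformly in $T$ and $t_*$,}
\begin{equation}\label{boot}
\omega_1\le\lambda^{-16},\qquad\omega_2\le\lambda^8,\qquad\omega_k\le\lambda^{k-20}\quad(3\le k\le223).
\end{equation}

\medskip

{\sl Proof}. The $\omega_k$ are continuous in $t_*$ and vanish at $t_*=-T$. So it is enough to assume \eqref{boot} and deduce the same bounds with strict inequality. We write $\lesssim$ for an inequality up to a constant times a fixed power of $\log N$.

Suppose $\partial_tv=\mc Lv+f+f'$ and $v(-T)=0$. For any $M\ge1$,
\begin{equation}\label{duh}
\sup\|v\|_1\lesssim M\sup\|v\|+M^{-1}\sup\|f\|+\sup\|f'\|_{-1}.
\end{equation}
This follows from Duhamel's formula for $\mc L-M^2$, with source $M^2v+f+f'$, and from the spectral bounds
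\[
\|(-\mc L)^{1/2}e^{\tau\mc L}\|\le\tau^{-1/2},\qquad\|\mc Le^{\tau\mc L}\|\le C\min(N^2,\tau^{-1}).
\]

Under \eqref{boot} we have $\omega_i\le\lambda^{i+6}$ for all $i\le223$. Since $\varepsilon\lesssim\lambda^{-50}$, (e) gives
\[
\|r^{(k)}\|_{-1}\lesssim\lambda^{k-24}\qquad(k\le221).
\]
The products in (c) with $i,l\ne2$ are $O(\lambda^{k-35})$. Taking $\ell=\lambda^{-4}$ in \eqref{low},
\[
\alpha_2\lesssim\lambda^4,\qquad\alpha_k\lesssim\lambda^{k-24}+\lambda^{-46}\lesssim\lambda^{k-24}\quad(k\ge3).
\]
Apply \eqref{duh} with $M=\lambda^3$, placing (c) and (d) in $f$ and the other terms in $f'$. For $3\le k\le221$ we get
\[
\omega_k\lesssim\lambda^3\lambda^{k-24}+\lambda^{-3}\lambda^{k-18}+\lambda^{k-24}\lesssim\lambda^{k-21},
\]
and in the same way $\omega_2\lesssim\lambda^7$. For $k=222,223$ no equation is needed, since Lemmas 3 and 4 give $\omega_k\le CN^2=C\lambda^{200}$.

In degree one, (d) and (e) together have norm $\|\cdot\|_{-1}$ at most some $s\lesssim\lambda^{-17}$. By (a), (c) and Poincar\'e's inequality,
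\[
\partial_t\|u^{(1)}\|^2\le(Ce^{ct}-c)\|u^{(1)}\|^2+Cs^2 .
\]
Hence $\alpha_1\lesssim\lambda^{-17}$, and \eqref{duh} with $M=1$ gives $\omega_1\lesssim\lambda^{-17}$. Every bound in \eqref{boot} has been improved by a factor $\lambda$, up to logarithms.\qed

\medskip

We return to the stationary process. Put
\[
\Sigma^N=-u^{(2)}\ge0,\qquad\mb w=\sum_bw_b\xi_x\xi_y,\qquad\mb a=\sum_ba_b\xi_x\xi_y,
\]
where $a_b$ is the value of $a_i$ at the midpoint of a bond $b$ parallel to $e_i$. Note that $w_b\chi_x\chi_y-\bar J_b\nabla_b\rho=a_b+O(N^{-2})$. By Lemma 5, equations \eqref{FK}, \eqref{W} and \eqref{hier} reduce to
\begin{gather}
\log\mb E\,e^{X_N}=S_N+\int_{-\infty}^0\langle\mb w_t,\Sigma^N_t\rangle\,dt+o(1),\label{red}\\
\partial_t\Sigma^N=\mc L\Sigma^N+\mb a+\mc B\Sigma^N+\mc Q(\Sigma^N)+r',\qquad\|r'\|_{-1}\le N^{-1/10}.\label{ricN}
\end{gather}
Here $\mc Q(v)=\sum_bw_b(v_xv_y-\chi_x\xi_xv_y-\chi_y\xi_yv_x)$, and $\|\mc Q(\Sigma^N)\|\le Ce^{ct}\|\Sigma^N\|$ by (c).

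\section{From the pair correlations to the determinant}

In this section all elements have degree two.

\medskip

{\sl Uniform bounds}. Start two exclusion particles from any two sites, with empty reservoirs. Their law is strongly Rayleigh. By (iii), the probability that two given sites are both occupied is at most the product of the two densities. The heat kernel bound for one particle then gives
\begin{equation}\label{adj}
P(\text{the particles are alive and adjacent at time }\tau)\le C(N^2\tau)^{-d/2}e^{-c\tau}.
\end{equation}
The same holds on the infinite lattice, without the exponential. Summing over initial bonds,
\begin{equation}\label{heat}
\|e^{\tau\mc L}\mb a_t\|\le C\tau^{-d/4}e^{-c\tau},\qquad\|e^{\tau\mc L}\mb w_t\|\le Ce^{ct}\tau^{-d/4}e^{-c\tau}.
\end{equation}
It follows that $\|\mb w_t\|_{-s}\le C_se^{ct}$ for every $s>1$. It also follows that
\[
\Theta^N_t=\int_0^\infty e^{\tau\mc L}\mb a_{t-\tau}\,d\tau
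\]
is bounded in $\|\cdot\|_{1/2}$.

Duhamel's formula for \eqref{ricN} gives
\[
\|\Sigma^N_t\|\le C+C\int_{-\infty}^t(t-s)^{-1/2}e^{-c(t-s)}e^{cs}\|\Sigma^N_s\|\,ds .
\]
For very negative $t$ the integral operator is a contraction in the supremum norm, and on the remaining interval we use Gronwall's lemma. Hence $\|\Sigma^N_t\|\le C$. A second use of Duhamel's formula gives $\|\Sigma^N_t\|_{1/2}\le C$.

We next show $\|\mc Bv\|\le C\|v\|_1$. Replacing $p_b$ and $p'_b$ by $(\sigma E)_b$ changes $\mc B$ by a bounded operator. After this replacement
\[
\mc Bv(A)=N\sum_b\pm(\sigma E)_b\big[2v(A)+\big(v(A^b)-v(A)\big)\big].
\]
The sum is over bonds with exactly one end in $A$, the sign is $+$ if $y\in A$, and $A^b$ is the set after the jump. The differences are controlled by $\|v\|_1$. The coefficient of $2v(A)$ is minus the sum over $A$ of the discrete divergence of $\sigma E$, because a bond inside $A$ cancels in that sum. So it is bounded.

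Interpolation with (a) gives $\|\mc Bv\|_{-1/2}\le C\|v\|_{1/2}$. Moreover $\|r'\|_{-9/10}\le CN^{1/10}\|r'\|_{-1}\le C$. The last three terms of \eqref{ricN} are thus bounded in $\|\cdot\|_{-9/10}$, and Duhamel's formula yields
\begin{equation}\label{reg}
\|\Sigma^N_t-\Theta^N_t\|_{21/20}\le C .
\end{equation}

\medskip

{\sl The continuum limit}. Identify $v$ with the symmetric step kernel $N^dv(\{x,y\})$ on $\Lambda\times\Lambda$, zero on the diagonal, and so with a Hilbert--Schmidt operator on $L^2(\Lambda)$. Then $\langle v,v'\rangle=\frac12\tr(vv')$. By the extension in Lemma 4 and Rellich's theorem, sequences bounded in $\|\cdot\|_1$ are relatively compact in $L^2(\Lambda\times\Lambda)$. By spectral truncation the same holds for $\|\cdot\|_{1/2}$.

Let $\phi$ be a symmetrized product of two Dirichlet eigenfunctions of $\Delta$, restricted to the lattice. Then $\mc L\phi$ is the discrete Laplacian of $\phi$ in both variables, except on adjacent pairs. There the difference is $N^2[2\phi(x,y)-\phi(x,x)-\phi(y,y)]$, which is bounded by symmetry. Hence $\mc L\phi\to(\Delta_x+\Delta_y)\phi$ in $L^2$. Write $P_\tau=e^{\tau\Delta}$. Testing against such $\phi$, and using \eqref{heat} and compactness, we obtain for $\tau>0$
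\begin{equation}\label{conv}
e^{\tau\mc L}\mb w_t\to2P_\tau w_tP_\tau,\qquad e^{\tau\mc L}\mb a_t\to2P_\tau a_tP_\tau
\end{equation}
in Hilbert--Schmidt norm. Consequently $\Theta_t^N\to\Theta_t=2\int_0^\infty P_\tau a_{t-\tau}P_\tau\,d\tau$.

By \eqref{ricN} the functions $\langle\phi,\Sigma^N_t\rangle$ are uniformly Lipschitz in $t$. So along a subsequence $\Sigma^N_t$ converges in Hilbert--Schmidt norm for every $t$. The limit $\Sigma_t$ is bounded in this norm and has a nonnegative kernel. Shifting a kernel by one lattice step, or deleting its entries on adjacent pairs, does not change a strong limit. We can therefore pass to the limit in each term of \eqref{ricN} tested against $\phi$, and we find
\[
\partial_t\Sigma=\mc A_t\Sigma+\Sigma\mc A_t^*+2\Sigma w\Sigma+2a .
\]
The lower order coefficients of $\mc A_t$ are $O(e^{ct})$. Duhamel's formula for $U$ gives, with $\tau=t-s$,
\begin{equation}\label{U}
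\begin{gathered}
\|U(t,s)\|\le Ce^{-c\tau},\qquad\|U(t,s)\|_{HS}\le C\tau^{-d/4}e^{-c\tau},\\
\|U(t,s)-P_\tau\|_{HS}\le C\tau^{1/2-d/4}e^{-c\tau}.
\end{gathered}
\end{equation}
Since $\Sigma$ is bounded, its equation takes the form
\begin{equation}\label{ric}
\Sigma_t=\Sigma^{1}_t+2\int_{-\infty}^tU(t,s)\Sigma_sw_s\Sigma_sU(t,s)^*ds,\qquad
\Sigma^{1}_t=2\int_{-\infty}^tU(t,s)a_sU(t,s)^*ds .
\end{equation}
As $\|w_s\|_\infty$ is integrable, Gronwall's lemma shows that \eqref{ric} has only one bounded solution. So the whole sequence converges.

By \eqref{U} and \eqref{ric}, both $\Sigma-\Sigma^1$ and $\Sigma^1-\Theta$ are bounded in trace norm. In $\langle\mb w_t,\Sigma^N_t-\Theta^N_t\rangle$ replace $\mb w_t$ by $e^{\tau\mc L}\mb w_t$. By \eqref{reg} and the bound on $\|\mb w_t\|_{-41/40}$, the error is at most $C\tau^{1/80}e^{ct}$. Letting $N\to\infty$ and then $\tau\to0$, we turn \eqref{red} into
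\begin{equation}\label{split}
\log\mb E\,e^{X_N}=S_N+I_N+\int_{-\infty}^0\!\tr\big[w(\Sigma^1-\Theta)\big]dt+\int_{-\infty}^0\!\tr\big[w(\Sigma-\Sigma^1)\big]dt+o(1),
\end{equation}
where
\[
I_N=\int_{-\infty}^0dt\int_0^\infty d\tau\,\Phi_N(t,\tau),\qquad\Phi_N(t,\tau)=\langle\mb w_t,e^{\tau\mc L}\mb a_{t-\tau}\rangle .
\]

\medskip

{\sl The determinant}. Let
\[
\Gamma(t,t')=2\int_{-\infty}^{\min(t,t')}U(t,s)a_sU(t',s)^*\,ds,
\]
so that $\mc K\mc K^*=2\sqrt w\,\Gamma\sqrt w$ and $\Sigma^1_t=\Gamma(t,t)$. Set $\Sigma^{[1]}=\Sigma^1$ and, for $n\ge2$,
\[
\Sigma^{[n]}_t=\int_{t_1,\dots,t_{n-1}<t}\Gamma(t,t_1)\,2w_{t_1}\Gamma(t_1,t_2)\cdots2w_{t_{n-1}}\Gamma(t_{n-1},t)\,dt_1\cdots dt_{n-1}.
\]
All these kernels are nonnegative, by the maximum principle for $U$. For $t'\le s\le t$ we have $\Gamma(t,t')=U(t,s)\Gamma(s,t')$. Splitting the integral according to the largest $t_i$ therefore gives
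\[
\Sigma^{[n]}_t=2\sum_{i=1}^{n-1}\int_{-\infty}^tU(t,s)\Sigma_s^{[i]}w_s\Sigma_s^{[n-i]}U(t,s)^*ds .
\]
Since the kernel of $\Sigma$ is nonnegative, induction shows that the partial sums of $\sum_n\Sigma^{[n]}$ are pointwise at most $\Sigma$. The series is then a bounded solution of \eqref{ric}, so it equals $\Sigma$.

Splitting the cyclic integral for $\tr(\mc K\mc K^*)^n$ according to its largest time gives
\[
\tr(\mc K\mc K^*)^n=2n\int_{-\infty}^0\tr\big(w_t\Sigma^{[n]}_t\big)dt .
\]
Hence
\begin{equation}\label{det}
\int_{-\infty}^0\tr\big[w(\Sigma-\Sigma^1)\big]dt=\sum_{n\ge2}\frac{\tr(\mc K\mc K^*)^n}{2n}.
\end{equation}
The left side is finite. Thus the positive operator $\mc K\mc K^*$ is Hilbert--Schmidt and has no eigenvalue $\ge1$. In particular $\|\mc K\|<1$, and \eqref{det} equals $-\frac12\log\det_2(1-\mc K\mc K^*)$.

\medskip

{\sl One dimension}. By \eqref{heat} and \eqref{conv}, in both dimensions,
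\begin{equation}\label{Phi}
0\le\Phi_N\le Ce^{ct-c\tau}\min(N^d,\tau^{-d/2}),\qquad\Phi_N(t,\tau)\to2\tr(w_tP_\tau a_{t-\tau}P_\tau).
\end{equation}
For $d=1$ dominated convergence gives $I_N\to\int\tr(w\Theta)\,dt$. The second and third terms of \eqref{split} then add up in the limit to $\frac12\tr\mc K\mc K^*$, which is finite. With \eqref{SN} and \eqref{det} this proves \eqref{main1}.

\medskip

{\sl Two dimensions}. Now $I_N$ diverges at short times. Consider two exclusion particles on $\mathbb Z^2$ with jump rate one, started on a bond parallel to $e_i$. Let $q_{il}(s)$ be the probability that at time $s$ they occupy a bond parallel to $e_l$. With $a_l$ evaluated at time $t$ and at the midpoint of $b$, put
\[
\Phi_N^0(t,\tau)=\sum_{i,l}q_{il}(N^2\tau)\sum_{b\parallel e_i,\ b\subset\Lambda_N}w_b\,a_l .
\]
We claim that for small $\tau$
\begin{equation}\label{freeze}
|\Phi_N-\Phi_N^0|\le Ce^{ct}\tau^{-2/3}.
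\end{equation}

Realize the particles by stirring, so that each performs a simple random walk, and let $\ell=\tau^{1/3}$. By \eqref{adj}, the initial bonds within distance $2\ell$ of $\partial\Lambda$ contribute at most $Ce^{ct}\ell/\tau$ to $\Phi_N$ and to $\Phi_N^0$.

If a particle travels farther than $\ell$, it has oscillation at least $\ell/2$ in one half of $[0,\tau]$. For the first half this has probability at most $C\tau/\ell^2=C\ell$, by Doob's inequality. By the Markov property at $\tau/2$ and \eqref{adj}, these paths contribute at most $Ce^{ct}\ell/\tau$. After summation over the initial bonds, time reversal gives the same bound for the second half.

On all other paths the processes in $\Lambda_N$ and on the infinite lattice coincide, and the value of $a_l$ at the final bond differs from its frozen value by $O(\ell)$. This proves \eqref{freeze}.

The proofs of \eqref{Phi} and \eqref{freeze} apply equally when $w_b$ and $a_b$ are the indicators of the directions $e_i$ and $e_l$. The limit in \eqref{Phi} is then $2\tr P_{2\tau}$, which behaves as $1/(4\pi\tau)$ for small $\tau$. Use this with $(nN,\tau/n^2)$ in place of $(N,\tau)$, and let $N\to\infty$ and then $n\to\infty$. We find
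\[
N^2q_{il}(N^2\tau)\to\frac1{4\pi\tau}.
\]
Dominated convergence now applies to $\Phi_N-e^{-\tau}\Phi_N^0$. With $\hat q_{il}=\int_0^\infty e^{-s/N^2}q_{il}(s)\,ds$, which is $O(\log N)$, we obtain
\begin{equation}\label{IN}
I_N=\sum_{i,l}\hat q_{il}\iint w_ia_l+\int_{-\infty}^0\!dt\int_0^\infty\!d\tau\Big[2\tr(w_tP_\tau a_{t-\tau}P_\tau)-\frac{e^{-\tau}}{4\pi\tau}\int w_ta_t\Big]+o(1).
\end{equation}

It remains to compute $\hat q$. The difference of the two positions has generator $2\Delta_{\mathbb Z^2}$ with the jumps to the origin suppressed. Call this generator $\Delta'$, and let $G=(N^{-2}-2\Delta_{\mathbb Z^2})^{-1}\mb 1_{\{0\}}$. We use the classical expansion $G(0)=\frac1{4\pi}\log(8N)+o(1)$. We also use the values of the potential kernel \cite{sp}, by which $8(G(0)-G(x))$ tends to $1$, $4/\pi$ and $4-8/\pi$ at $x=e_1$, $e_1+e_2$ and $2e_1$.

The function $(N^{-2}-\Delta')G$ vanishes except at the four neighbours of the origin. There it equals $2(G(0)-G(e_1))=\frac14(1-N^{-2}G(0))$. Hence
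\[
\hat q_{11}+\hat q_{12}=\frac{4G(e_1)}{1-N^{-2}G(0)}=\frac1\pi\log(8N)-\frac12+o(1).
\]
Next let $f=\mb 1_{\{\pm e_1\}}-\mb 1_{\{\pm e_2\}}$. The convolution $G*f$ vanishes at the origin, and $\nu=(G*f)(e_1)$ tends to $2/\pi-1/2$. Since $(N^{-2}-\Delta')(G*f)=(1-2\nu)f$,
\[
\hat q_{11}-\hat q_{12}=\frac{\nu}{1-2\nu}=\frac{4-\pi}{4(\pi-2)}+o(1).
\]
Insert these values in \eqref{IN}, and then use \eqref{SN}, \eqref{split} and \eqref{det}. The coefficient of $\log N$ is $\frac1{2\pi}\iint wa$, which is \eqref{gamma}. We obtain \eqref{main2} with
\begin{equation}\label{kappa}
\begin{split}
\kappa={}&\kappa_0+\iint\Big[\Big(\frac{\log8}{2\pi}-\frac14\Big)wa+\frac{4-\pi}{8(\pi-2)}(w_1-w_2)(a_1-a_2)\Big]\\
&+\int_{-\infty}^0dt\int_0^\infty d\tau\Big[2\big\|\sqrt{w_t}\,U(t,t-\tau)\sqrt{a_{t-\tau}}\big\|_{HS}^2-\frac{e^{-\tau}}{4\pi\tau}\int w_ta_t\Big],
\end{split}
\end{equation}
where $\kappa_0$ is defined by \eqref{SN}. This completes the proof of Theorem 1.\qed

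\section{Einstein's formula as an asymptotic equality}

We now prove Theorem 2, by the tilting method of Bahadur and Rao \cite{bah}. Let $\psi_N(z)=\log\mb E\,e^{z\cdot M_N}$. The constants in the previous sections depend only on the bounds of Lemma 1. Thus \eqref{SN}, \eqref{red}, \eqref{reg} and \eqref{Phi} give, locally uniformly in $z\in\mathbb R^n$,
\begin{equation}\label{unif}
\psi_N(z)-N^d\Psi(z)=O(\log N).
\end{equation}

Apply Lemma 2 to the untilted stationary measure. Its proof also gives $|\zeta_x\partial_x\log R|\le\sqrt2$ when all $|\arg\zeta_y|\le\pi/4$. So $\psi_N$ is analytic, with gradient $O(N^d)$, in a fixed complex neighbourhood of $\mathbb R^n$. By Vitali's theorem $\Psi$ is analytic, and all derivatives of $N^{-d}\psi_N$ converge to those of $\Psi$.

The left side of \eqref{unif} has third derivatives $O(N^d)$. A centred difference with step $N^{-d/3}$ therefore gives
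\[
\nabla\psi_N(z)=N^dm+O(N^{d/3}\log N)=N^dm+o(N^{d/2}).
\]
Let $\mb P_z$ be the stationary measure reweighted by $e^{z\cdot M_N}$. By Taylor's formula, under $\mb P_z$ the vector $N^{-d/2}(M_N-N^dm)$ converges to a centred Gaussian with covariance $\Psi''(z)$.

To make this limit local, construct the process by stirring and follow each site backwards in time until it meets a reservoir. Given the stirring, the occupation variables are independent, with means among the boundary values of $\bar\rho$. So the stationary measure is a mixture of product measures with densities bounded away from $0$ and $1$, and the same is true of $\mb P_z$. Consequently, for $|\theta|\le A$ and large $N$,
\[
\big|\mb E_z\,e^{i\theta\cdot M_N}\big|\le\exp\Big\{-c\sum_x\big[1-\cos(\theta\cdot g(x))\big]\Big\}\le e^{-c_AN^d|\theta|^2}.
\]
The last inequality holds because $\theta\cdot g$ is continuous and nonconstant for every $\theta\ne0$. In particular $\Psi''(z)$ is positive definite.

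Fourier inversion and dominated convergence now give
\[
N^{dn/2}\,\mb E_z f(M_N-N^dm)\to\det\big(2\pi\Psi''(z)\big)^{-1/2}\int f
\]
for every continuous integrable $f$ whose Fourier transform has compact support. By the usual approximation from above and below \cite{st}, this extends to $f(y)=e^{-z\cdot y}\mb 1_B(y)$. For this $f$,
\[
\mb P(M_N\in N^dm+B)=e^{\psi_N(z)-N^dz\cdot m}\,\mb E_zf(M_N-N^dm).
\]
Finally, \eqref{Psi} reads $\Psi(z)=\max_\rho\{z\cdot\int g\rho-V(\rho)\}$. Since $\Psi$ is differentiable, the maximizer satisfies $\int g\rho=m$, and so $z\cdot m-\Psi(z)=V_g(m)$. Substituting Theorem 1 for $e^{\psi_N(z)}$ gives \eqref{main3}.\qed

\begin{thebibliography}{99}\small
\bibitem{ei} A. Einstein, Ann. Phys. 33 (1910) 1275.
\bibitem{jl} G. Jona-Lasinio, {\sl Large deviations and the Boltzmann entropy formula}, Braz. J. Probab. Stat. 29 (2015) 494.
\bibitem{letcurr} L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio, C. Landim, Phys. Rev. Lett. 94 (2005) 030601.
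\bibitem{mft} L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio, C. Landim, Rev. Mod. Phys. 87 (2015) 593.
\bibitem{kov} C. Kipnis, S. Olla, S. R. S. Varadhan, Comm. Pure Appl. Math. 42 (1989) 115.
\bibitem{dls} B. Derrida, J. L. Lebowitz, E. R. Speer, J. Stat. Phys. 107 (2002) 599.
\bibitem{bg} T. Bodineau, G. Giacomin, Stochastic Process. Appl. 110 (2004) 67.
\bibitem{bl} T. Bodineau, M. Lagouge, Ann. Appl. Probab. 22 (2012) 2282.
\bibitem{dr} B. Derrida, M. Retaux, {\sl Finite size corrections to the large deviation function of the density in the one dimensional symmetric simple exclusion process}, arXiv:1303.7135.
\bibitem{adlw} C. Appert-Rolland, B. Derrida, V. Lecomte, F. van Wijland, Phys. Rev. E 78 (2008) 021122.
\bibitem{ilw} A. Imparato, V. Lecomte, F. van Wijland, {\sl Equilibrium-like fluctuations in some boundary-driven open diffusive systems}, arXiv:0904.1478.
\bibitem{dg} B. Derrida, A. Gerschenfeld, J. Stat. Phys. 136 (2009) 1.
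\bibitem{bgr} O. B\'enichou, A. Grabsch, {\sl Exact microscopic one-body reduction in the symmetric exclusion process}, arXiv:2610.18626.
\bibitem{bo} E. Bolthausen, Probab. Theory Related Fields 72 (1986) 305.
\bibitem{ba} G. Ben Arous, Stochastics 25 (1988) 125.
\bibitem{gsv} T. Grafke, T. Sch\"afer, E. Vanden-Eijnden, arXiv:2103.04837.
\bibitem{br} F. Bouchet, J. Reygner, arXiv:2108.06916.
\bibitem{bbl} J. Borcea, P. Br\"and\'en, T. M. Liggett, {\sl Negative dependence and the geometry of polynomials}, J. Amer. Math. Soc. 22 (2009) 521.
\bibitem{lprs} J. L. Lebowitz, B. Pittel, D. Ruelle, E. R. Speer, arXiv:1408.4153.
\bibitem{ms} M. Michelen, J. Sahasrabudhe, arXiv:1908.09020.
\bibitem{fpsv} P. A. Ferrari, E. Presutti, E. Scacciatelli, M. E. Vares, Stochastic Process. Appl. 39 (1991) 89.
\bibitem{hr} E. Hess-Childs, K. Rowan, {\sl Higher-order propagation of chaos in $L^2$ for interacting diffusions}, preprint (2023).
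\bibitem{lsu} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, {\sl Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968, Chapters III--V.
\bibitem{clr} P. Caputo, T. M. Liggett, T. Richthammer, J. Amer. Math. Soc. 23 (2010) 831.
\bibitem{sp} F. Spitzer, {\sl Principles of Random Walk}, 2nd ed., Springer, 1976, Section 15.
\bibitem{bah} R. R. Bahadur, R. Ranga Rao, Ann. Math. Statist. 31 (1960) 1015.
\bibitem{st} C. Stone, Ann. Math. Statist. 36 (1965) 546.
\end{thebibliography}

\end{document}
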